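\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\im}{\operatorname{im}}

\title{Sharper lower bounds for $k$-colored sum-free sets in $\ZZ_m^n$\\ for every number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For all fixed $k\geq 3$ and $m\geq 2$, we construct $k$-colored sum-free sets in $\ZZ_m^n$ of size $(\Gamma_{m,k})^{n-O(\log^2 n)}$, where $(\Gamma_{m,k})^n$ is the slice rank bound. This improves the bound $(\Gamma_{m,k})^{n-O(\sqrt n)}$ of Lov\'asz and Sauermann, and for prime powers $m$ it determines the maximum size up to a factor quasi-polynomial in $n$. We also let $m$ and $k$ grow with $n$, and prove the lower bound $(\Gamma_{m,k})^{n-o(n)}$ whenever $k=o(mn)$. For prime powers $m$, no such bound holds once $k>(m-1)n+1$.
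\end{abstract}

\section{Introduction}

Building on the work of Croot, Lev and Pach \cite{CLP}, Ellenberg and Gijswijt \cite{EG} showed in 2016 that subsets of $\FF_3^n$ without three-term arithmetic progressions have exponentially small density. Blasiak et al.\ \cite{BCC}, and independently Alon, observed that their proof applies to a colored version of the problem, and Tao's slice rank method \cite{Tao} extends it to any number of colors.

\begin{definition}
Let $k\geq 3$. A list $(x_{1,j},\dots,x_{k,j})_{j=1}^L$ of $k$-tuples from an abelian group is a \emph{$k$-colored sum-free set} of size $L$ if the equation $x_{1,j_1}+\dots+x_{k,j_k}=0$ holds precisely when $j_1=\dots=j_k$.
\end{definition}

For $m\geq 2$ and $k\geq 3$, let
\[\Gamma_{m,k}=\min_{0<\gamma<1}\frac{1+\gamma+\dots+\gamma^{m-1}}{\gamma^{(m-1)/k}}.\]
When $m$ is a prime power, the slice rank method bounds the size of a $k$-colored sum-free set in $\ZZ_m^n$ by $(\Gamma_{m,k})^n$, see \cite[Theorem 1.2]{LS}. Constructions with this growth rate were found by Fu and Kleinberg \cite{FK} for $(m,k)=(2,3)$, following Coppersmith and Winograd \cite{CW}, and by Kleinberg, Sawin and Speyer \cite{KSS} together with Pebody \cite{Peb} for $k=3$. For $m=2$, see also \cite{CVZ,HX}. Lov\'asz and Sauermann \cite{LS} then obtained sets of size $(\Gamma_{m,k})^{n-O(\sqrt n)}$ for all fixed $m$ and $k$.

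The term $\sqrt n$ comes from using Behrend's construction \cite{Beh} in a cyclic group of order $e^{\Theta(n)}$. The recent improvements of that construction \cite{EHPS,ER} affect only the constant in its exponent. Our main result replaces $\sqrt n$ by $\log^2 n$, for every number of colors.

\begin{theorem}\label{thm-main}
For all $m\geq 2$ and $k\geq 3$ there is a constant $C_{m,k}$ such that for every $n\geq2$, the group $\ZZ_m^n$ contains a $k$-colored sum-free set of size at least $(\Gamma_{m,k})^n\exp(-C_{m,k}\log^2 n)$.
\end{theorem}

For prime powers $m$, an error term of order $\log n$ is unavoidable. Indeed, \cite[Section 9]{LS} bounds the size by $k$ times the number of vectors in $\{0,\dots,m-1\}^n$ with coordinate sum at most $(m-1)n/k$, and by the local limit theorem this is $O((\Gamma_{m,k})^n/\sqrt n)$. We have not been able to decide whether $\log^2n$ can be replaced by $\log n$ in Theorem \ref{thm-main}.

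Our second result removes the assumption in \cite{LS} that $m$ and $k$ are fixed.

\begin{theorem}\label{thm-range}
For every $\varepsilon>0$ there is a constant $C$ with the following property. If $m\geq 2$, $n\geq C$ and $3\leq k\leq mn/C$, then $\ZZ_m^n$ contains a $k$-colored sum-free set of size at least $(\Gamma_{m,k})^{(1-\varepsilon)n}$.
\end{theorem}

This range of $k$ is best possible up to the value of $C$. If $m$ is a prime power and $k>(m-1)n+1$, then by Olson's theorem \cite{Ols} some non-empty subcollection of the differences $x_{i,2}-x_{i,1}$ with $i<k$ sums to zero. So there is no $k$-colored sum-free set of size two.

We use one theorem from \cite{LS}. Let $\gamma$ attain the minimum defining $\Gamma_{m,k}$, and let $\nu$ be the probability distribution on $\{0,\dots,m-1\}$ with $\nu(a)$ proportional to $\gamma^a$.

\begin{theorem}[{\cite[Theorem 1.4 and Lemma 3.2]{LS}}]\label{thm-LS}
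The entropy of $\nu$ is $\log\Gamma_{m,k}$. There is a probability distribution with full support on $\{a\in\ZZ_{\geq0}^k\mid a_1+\dots+a_k=m-1\}$ all of whose $k$ marginals equal $\nu$.
\end{theorem}

Let us outline the proof of Theorem \ref{thm-main}. As in \cite{KSS,LS}, we look for an induced matching in the hypergraph of solutions to $x_1+\dots+x_k=(m-1)\one$. Random hashing modulo a prime $P$, which for us is only polynomial in $n$, would give such a matching if we could delete all edges that fail certain $O(n/\log P)$ linear tests. However, we may only delete vertices. Behrend's sphere argument enforces $d$ tests by deleting vertices, but it first discards everything with a nonzero carry, at a cost exponential in $d$.

We instead cancel the carries, using $O(\log n)$ auxiliary coordinates for each test. A variant of the gambler's doubling strategy shows that these coordinates can cancel any given carry while each of the $k$ vertices remains uniformly distributed. As a result, the cancellation costs only a factor $P^{O(1)}$. The auxiliary coordinates have to satisfy linear constraints of their own, but we can enforce these by $O(d\log n/\log P)$ new tests. If $P$ is a large enough power of $n$, we have thus halved the number of tests at a polynomial cost, and we repeat this $O(\log n)$ times.

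Our hashing lemma follows \cite{CW,KSS,LS}, and for $k>3$ it relies on a conditional version of the entropy inequality of Lov\'asz and Sauermann. It also uses an idea of Duan, Wu and Zhou \cite{DWZ} from fast matrix multiplication, namely that a block of vertices can be shared among several surviving tuples of blocks.

Section \ref{sec-prelim} contains preliminaries. In Section \ref{sec-main} we deduce Theorem \ref{thm-main} from three propositions, which are proved in Sections \ref{sec-carry} and \ref{sec-hash}. Section \ref{sec-range} contains the proof of Theorem \ref{thm-range}.

\medskip
\textit{Notation.} Logarithms are natural, and $\one$ is an all-ones vector. In Sections \ref{sec-prelim} to \ref{sec-hash} we fix $m$ and $k$, write $\Gamma=\Gamma_{m,k}$, and let $P$ be a prime with $n^A\leq P\leq 2n^A$. Here $A$ is large in terms of $m$ and $k$, and $n$ is large in terms of $m$, $k$ and $A$. Implicit constants may depend on $m$ and $k$, but \emph{not on $A$}, until $A$ is fixed at the end of Section \ref{sec-main}.

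\section{Preliminaries on Hypergraphs and Entropy}\label{sec-prelim}

A \emph{$k$-graph} $G$ consists of finite vertex sets $V_1,\dots,V_k$ and a set of edges $E(G)\subseteq V_1\times\dots\times V_k$. An \emph{induced matching} is a set $M$ of pairwise disjoint edges which contains every edge all of whose vertices are covered by $M$. Let $\im(G)$ be the largest size of an induced matching. The product $G\times G'$ has vertex sets $V_i\times V_i'$ and an edge for each pair of edges. A \emph{morphism} $G\to G'$ consists of maps $V_i\to V_i'$ that send edges to edges. Its \emph{fiber} over an edge $e'$ is the subgraph of $G$ induced by the preimages of the vertices of $e'$.

\begin{definition}
A \emph{test} on $G$ consists of an index $p\in\{1,\dots,k\}$ and functions $h_i:V_i\to\ZZ$ with $|h_i|\leq n^2P$, such that $h_1(e_1)+\dots+h_k(e_k)=0$ for every edge $e$. The edge $e$ \emph{passes} if the $k-1$ numbers $h_i(e_i)$ with $i\neq p$ are congruent to each other modulo $P$.

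In a \emph{round}, we choose some tests on the current $k$-graph and delete the edges that fail any of them. An \emph{$(s,d)$-subgraph} of $G$ is the result of at most $s$ rounds with at most $d$ tests in total, where vertices may also be deleted at any time. Let $\im_d(G)$ be the largest size of an induced matching in a $(3,d)$-subgraph of $G$.
\end{definition}

Note that the functions in a test only have to sum to zero on the edges that survived the earlier rounds.

\begin{definition}
We write $G\xrightarrow{s,d}\alpha\cdot G'$ if there is a random $(s,d)$-subgraph of $G$, together with a random morphism from it to $G'$, such that for each edge of $G'$ the expected value of $\im$ of its fiber is at least $\alpha$.
\end{definition}

\begin{lemma}\label{lem-rules}
The following statements hold.
\begin{itemize}
\item[(a)] If $G\xrightarrow{s,d}\alpha\cdot G'$ and $G'\xrightarrow{s',d'}\alpha'\cdot G''$, then $G\xrightarrow{s+s',\,d+d'}\alpha\alpha'\cdot G''$.
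\item[(b)] If $G\xrightarrow{3,d}\alpha\cdot G'$, then $\im_d(F\times G)\geq\alpha\im(F\times G')$ for every $k$-graph $F$.
\item[(c)] $\im(G)\geq P^{-d}\im_d(G)$.
\end{itemize}
\end{lemma}
\begin{proof}
Tests and vertex deletions can be pulled back along a morphism. Furthermore, given an induced matching in the target of a morphism and an induced matching in the fiber over each of its edges, the union of the latter is an induced matching in the source. These two observations and linearity of expectation give (a), with the two random choices made independently, and also (b).

For (c), take an induced matching $M$ in a $(3,d)$-subgraph. At least $P^{-d}|M|$ edges of $M$ agree, for each test, in the common residue of the $h_i(e_i)$ with $i\neq p$. Any edge of $G$ covered by these edges passes all the tests, and hence lies in $M$. So they form an induced matching in $G$.
\end{proof}

We write $\HH$ for entropy. The \emph{type} of a sequence is the distribution of a uniformly random entry, and $\widehat\HH(\mathbf b\mid\mathbf a)$ denotes conditional entropy with respect to the joint type of the sequences $\mathbf a$ and $\mathbf b$. For sequences of length $N=O(n)$ over fixed alphabets, we use the following standard facts (see \cite{CK}).
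\begin{itemize}
\item There are $n^{O(1)}$ types, and a type of entropy $\eta$ is attained by between $n^{-O(1)}e^{\eta N}$ and $e^{\eta N}$ sequences. Given $\mathbf a$ and a joint type, there are at most $\exp(N\widehat\HH(\mathbf b\mid\mathbf a))$ choices for $\mathbf b$.
\item Changing a distribution by $O(1/N)$ changes its entropy by $O((\log n)/N)$.
\end{itemize}
We also need a consequence of Hoffman's error bound for linear systems \cite{Hof}. If some marginals of a distribution are within $O(1/N)$ of those of a fixed distribution $\tau$, then it is within $O(1/N)$ of a distribution for which these marginals are exactly those of $\tau$.

The last lemma of this section is an abstract form of \cite[Lemma 4.2]{LS}. The proof is the usual argument for the existence of a maximal destabilizing subspace.

\begin{lemma}\label{lem-submod}
Let $V$ be an irreducible representation of a finite group over $\QQ$. Let $f$ be an invariant real function on the subspaces of $V$ that takes finitely many values, and suppose that $f(0)=0$ and $f(W+W')+f(W\cap W')\leq f(W)+f(W')$ for all $W,W'$. Then $f(W)\geq f(V)\dim W/\dim V$ for all $W$.
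\end{lemma}
\begin{proof}
The function $f(W)-f(V)\dim W/\dim V$ is also submodular, so the sum of two of its minimizers is a minimizer. The sum of all minimizers is therefore an invariant minimizer. It equals $0$ or $V$, and the function vanishes at both.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

Let $T$ be the $k$-graph with all vertex sets equal to $\{0,\dots,m-1\}$ whose edges are the $k$-tuples with sum $m-1$. We begin with a reduction from \cite{KSS,LS}.

\begin{lemma}\label{lem-reduce}
Let $M$ be an induced matching in $T^n$ such that, for each $i$, the $i$-th vertices of its edges all have the same coordinate sum. Then $\ZZ_m^n$ contains a $k$-colored sum-free set of size $|M|$.
\end{lemma}
\begin{proof}
Let $x_i$ be the $i$-th vertex of some edge of $M$, for $i=1,\dots,k$, and suppose that $x_1+\dots+x_k\equiv(m-1)\one$ modulo $m$. All coordinates of this sum are at least $m-1$, and they add up to $(m-1)n$. So $(x_1,\dots,x_k)$ is an edge, and it lies in $M$. It thus suffices to subtract $(m-1)\one$ from the last vertex of each edge of $M$ and to reduce modulo $m$.
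\end{proof}

We need two auxiliary $k$-graphs. The $k$-graph $\Pi$ has all vertex sets equal to $\ZZ_k$, and its edges are the $k!$ tuples with distinct entries. The $k$-graph $K_Q$ has an edge for each $t\in\{1,\dots,Q\}^k$, whose $i$-th vertex is $t$ with the $i$-th entry omitted. This is the hypergraph of the number-on-the-forehead model \cite{CFL}. Its vertex sets have size $Q^{k-1}$, and $K_Q\times K_{Q'}\cong K_{QQ'}$.

Call a function $\ZZ_k^N\to\ZZ$ \emph{separable} if it is a sum of functions of one coordinate each. A \emph{congruence} on $\Pi^N$ is a condition $g_1(\sigma_1)+\dots+g_k(\sigma_k)\equiv0\pmod P$ on its edges $\sigma$, with separable $g_1,\dots,g_k$. Our first proposition is the heart of the proof. It trades tests on an arbitrary $k$-graph for a smaller number of congruences.

\begin{proposition}\label{prop-carry}
There is an integer $S$ with $\log n\leq S=O(\log n)$ such that the following holds. Let $F$ be a $k$-graph, let $d\geq1$ be an integer, and suppose that $N=dS\leq n$. Then there is a subgraph $C$ of $\Pi^N$, defined by $O(1+N/\log P)$ congruences, with
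\[\im(F\times C)\geq k^NP^{-O(1)}\im_d(F).\]
\end{proposition}

The second proposition turns congruences back into tests.

\begin{proposition}\label{prop-cong}
Let $N\leq n$, let $C$ be a subgraph of $\Pi^N$ defined by $r$ congruences, and let $Q\geq P^{2k^2r}$. Then for some $d\leq 2kr+\log Q/\log P$ we have
\[\Pi^N\times K_Q\xrightarrow{1,d}Q^{k-1}P^{-O(1)}\cdot C.\]
\end{proposition}

The third one provides a starting point, and it extracts the auxiliary $k$-graphs from a power of $T$.

\begin{proposition}\label{prop-hash}
Let $c\geq1$ be an integer depending only on $m$ and $k$. Let $1\leq N\leq n$ and $Q=2^{cN}$. Then there are $d=O(1+N/\log P)$ and $N'=O(N)$ such that
\begin{itemize}
\item[(a)] $\im_d(T^N)\geq\Gamma^NP^{-O(1)}$, and
\item[(b)] $T^{N'}\xrightarrow{2,d}\Gamma^{N'}k^{-N}Q^{-(k-1)}P^{-O(1)}\cdot(\Pi^N\times K_Q)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main} assuming Propositions \ref{prop-carry}, \ref{prop-cong} and \ref{prop-hash}]
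We first combine the three propositions into a single step.

\begin{claim}\label{claim-half}
For every even $d$ with $2A\leq d\leq n/S$ there is an integer $N_d=O(d\log n)$ such that every $k$-graph $F$ satisfies
\[\im_{d/2}(F\times T^{N_d})\geq\Gamma^{N_d}P^{-O(1)}\im_d(F).\]
\end{claim}
\begin{proof}
Set $N=dS$, so that $N\geq\log P$. Proposition \ref{prop-carry} gives a subgraph $C$ of $\Pi^N$ defined by $r=O(N/\log P)$ congruences. Hence $Q=2^{cN}\geq P^{2k^2r}$ for a suitable $c$ depending only on $m$ and $k$. Let $N_d$ be the number $N'$ in Proposition \ref{prop-hash}, which does not depend on $F$. By Propositions \ref{prop-hash}(b) and \ref{prop-cong} and Lemma \ref{lem-rules}(a),
\[T^{N_d}\xrightarrow{3,d'}\Gamma^{N_d}k^{-N}P^{-O(1)}\cdot C,\qquad\text{where } d'=O(N/\log P)=O(d/A).\]
As $A$ is large, $d'\leq d/2$. The claim now follows from Lemma \ref{lem-rules}(b) and the choice of $C$.
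\end{proof}

Let $d_0=\Theta(n/\log P)$ be a power of two such that Proposition \ref{prop-hash}(a) holds with $d=d_0$ for all $N\leq n$. Let $n_1$ be the sum of $N_d$ over the powers of two $d$ with $2A\leq d\leq d_0$. Both $d_0S$ and $n_1$ are $O(n/A)$, so they are at most $n/2$. We start from
\[\im_{d_0}(T^{n-n_1})\geq\Gamma^{n-n_1}P^{-O(1)}\]
and apply Claim \ref{claim-half} with $d=d_0,d_0/2,\dots$, as long as $d\geq2A$. After $O(\log n)$ steps we obtain $\im_d(T^n)\geq\Gamma^nP^{-O(\log n)}$ for some $d<2A$. We now fix $A$ in terms of $m$ and $k$, and Lemma \ref{lem-rules}(c) gives
\[\im(T^n)\geq\Gamma^nP^{-O(\log n)-2A}=\Gamma^ne^{-O(\log^2n)}.\]
Restricting to the edges with the most popular $k$-tuple of coordinate sums costs a factor of at most $(mn)^k$. Lemma \ref{lem-reduce} then proves the theorem for large $n$, and the remaining $n$ are covered by increasing $C_{m,k}$.
\end{proof}

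\section{Proof of Proposition \ref{prop-carry}}\label{sec-carry}

\subsection{A doubling strategy}

A gambler who doubles the stake after each loss in a fair game wins exactly one unit, except with exponentially small probability. In the next lemma, fairness corresponds to the uniform distribution of the vertices, and the amount to be won is a prescribed vector $\xi$.

\begin{lemma}\label{lem-gamble}
There are an integer $S$ with $\log n\leq S=O(\log n)$ and separable functions $a_1,\dots,a_k:\ZZ_k^S\to\ZZ$ with $|a_i|\leq n^{O(1)}$ such that the following holds. For every $\xi\in\ZZ^k\cap[-n^3,n^3]^k$ there is a random edge $\sigma$ of $\Pi^S$ such that each vertex $\sigma_i$ is uniformly distributed on $\ZZ_k^S$ and
\[\mathbb P\big[(a_1(\sigma_1),\dots,a_k(\sigma_k))\in\xi+\ZZ\one\big]\geq1-n^{-2}.\]
\end{lemma}
\begin{proof}
Identify $\{1,\dots,k\}$ with $\ZZ_k$, so that an edge of $\Pi$ is a permutation $\pi$ of $\ZZ_k$. Let $\epsilon_1,\dots,\epsilon_k$ be the unit vectors in $\ZZ^k$. Each of the $S$ coordinates will be of one of two kinds, and it has a \emph{payout} in $\ZZ^k$. For the first kind, the $i$-th entry of the payout is $1$ if $\pi(i)=i$ and $0$ otherwise. For the second kind, it is the representative of $\pi(i)-i$ in $\{0,\dots,k-1\}$. We use three ways of choosing $\pi$ at random, where $z$ denotes a uniformly random element of $\ZZ_k$.
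\begin{itemize}
\item To \emph{skip} a coordinate, take $\pi(i)=i+z$. The payout lies in $\ZZ\one$.
\item To \emph{play} a coordinate of the first kind, take a uniformly random permutation with exactly one fixed point (these exist as $k\geq3$). The payout is a uniformly random unit vector.
\item To \emph{play} a coordinate of the second kind with parameter $j$, take $\pi(i)=\pi_j(i)+z$, where $\pi_j$ transposes $j$ and $j+1$. The payout is congruent to $\epsilon_j-\epsilon_{j+1}+z\one$ modulo $k$.
\end{itemize}
In all three cases, each $\pi(i)$ is uniformly distributed. So if we treat the coordinates one after another, deciding what to do based on the earlier outcomes, then each $\sigma_i$ is uniformly distributed on $\ZZ_k^S$.

Divide the coordinates into levels $\ell=0,1,2,\dots$, each with $2k^4$ coordinates of the first kind and $k^2$ of the second. Let $(a_1,\dots,a_k)$ be the sum of all payouts, where those at level $\ell$ are multiplied by $k^\ell$. Then $a_i$ is a separable function of $\sigma_i$.

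From now on we work in $\ZZ^k/\ZZ\one$. For a class $\rho$, take the representative with smallest entry $0$, and let $|\rho|$ be the sum and $\|\rho\|$ the maximum of its entries. At the start of level $\ell$, the difference between $\xi$ and the weighted payouts so far will have the form $k^\ell\rho$. If $|\rho|\leq2k^4$, we call the level an \emph{attempt} and play $|\rho|$ coordinates of the first kind. Otherwise we play fewer than $k$ of them, their number being congruent to $|\rho|$ modulo $k$. Let $\rho'$ be $\rho$ minus these payouts. In both cases $|\rho'|$ is divisible by $k$. So modulo $k$, the class $\rho'$ is a sum of at most $(k-1)^2$ vectors $\epsilon_j-\epsilon_{j+1}$, where we take the empty sum if $\rho'=0$. We play one coordinate of the second kind for each term, and skip the rest of the level. What remains of $\rho'$ has the form $k\rho''$, and we enter the next level with $\rho''$.

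If the level is not an attempt, then $\|\rho\|>2k^3$ and $k\|\rho''\|\leq\|\rho\|+k^3$, so $\|\rho''\|\leq\|\rho\|/2$. After an attempt we always have $\|\rho''\|=O(1)$. Hence the first attempt occurs within $O(\log n)$ levels, and consecutive attempts are $O(1)$ levels apart. Conditionally on the past, an attempt gives $\rho'=0$ with probability at least $k^{-2k^4}$, and then the difference stays zero. Therefore $O(\log n)$ levels make the failure probability at most $n^{-2}$.
\end{proof}

\subsection{Random congruences}

\begin{lemma}\label{lem-sample}
Let $1\leq N\leq n$. There is a random system of $O(1+N/\log P)$ congruences on $\Pi^N$ with the following property. Let $D$ be a subgraph of $\Pi^N$ such that at least $k^N/2$ vertices are needed to meet all its edges, and let $D'$ consist of the edges of $D$ that satisfy the system. Then $\mathbb E\im(D')\geq k^NP^{-O(1)}$.
\end{lemma}
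\begin{proof}
Let $r_0$ be minimal with $P^{r_0}\geq4k\cdot(k!)^N$. Choose $r\in\{1,\dots,r_0\}$ uniformly, and then choose $r$ congruences by taking all values of all one-coordinate functions independently and uniformly modulo $P$. Distinct edges involve distinct non-empty sets of these values. So given $r$, the edges satisfy the system pairwise independently, each with probability $P^{-r}$.

As in the greedy covering algorithm \cite{Lov}, repeatedly delete a vertex of maximum degree from $D$ until no edge is left. This takes at least $k^N/2$ steps. So for some power of two $\Delta\leq (k!)^N$, there are $\Omega(k^N/N)$ steps at which the maximum degree lies in $[\Delta,2\Delta)$. Just before the first of them, we have an induced subgraph $D_0$ of $D$ with maximum degree less than $2\Delta$ and with $\Omega(\Delta k^N/N)$ edges.

With probability $1/r_0$, the number $r$ is minimal with $P^r\geq4k\Delta$. In this case, given that an edge of $D_0$ satisfies the system, with probability at least $1/2$ no other edge of $D_0$ meeting it does. The edges with these two properties form an induced matching in $D'$, of expected size $\Omega(k^N/(NP))$.
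\end{proof}

\subsection{Proof of Proposition \ref{prop-carry}}

Let $M$ be an induced matching of size $\im_d(F)$ in a $(3,d)$-subgraph $F'$ of $F$. Adding zero tests if necessary, let the tests be $(p_t,h^t_1,\dots,h^t_k)$ for $t=1,\dots,d$. Write $\Pi^N=(\Pi^S)^d$, and let $a^t=(a_1^t,\dots,a_k^t)$ be the functions from Lemma \ref{lem-gamble} on the $t$-th factor. On the edges of $\Pi^N$ we impose the integer equations
\begin{equation}\label{eq-average}
\sum_{i\neq p_t}a_i^t-(k-1)a^t_{p_t}=0\qquad(t=1,\dots,d).
\end{equation}
Their left-hand sides have absolute value less than $R/2$ for some integer $R$ with $2\leq R\leq n^{O(1)}$. If $R^j\leq P$, then $j$ of these equations are equivalent to a single congruence, obtained by adding them with weights $1,R,\dots,R^{j-1}$. As $A$ is large, we have $R\leq P$, and so \eqref{eq-average} is equivalent to $O(1+d\log n/\log P)=O(1+N/\log P)$ congruences. Let $C$ be defined by these and by the random congruences from Lemma \ref{lem-sample}.

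Suppose that an edge $e$ of $F$ passes test $t$, and fix an index $j\neq p_t$. Then the carries $q_i=(h_i^t(e_i)-h_j^t(e_j))/P$ for $i\neq p_t$ are integers. Define $\xi^t(e)\in\ZZ^k$ to have $i$-th entry $(k-1)q_i$ for $i\neq p_t$, and $p_t$-th entry $\sum_{i\neq p_t}q_i$. Its entries have absolute value at most $2kn^2\leq n^3$.

For $e\in M$, let $D_e$ consist of the edges of $\Pi^N$ with $a^t\in\xi^t(e)+\ZZ\one$ for all $t$. These edges satisfy \eqref{eq-average}. Applying Lemma \ref{lem-gamble} independently in the $d$ factors gives a random edge with uniformly distributed vertices that lies in $D_e$ with probability at least $1-d/n^2\geq1/2$. So at least $k^N/2$ vertices are needed to meet all edges of $D_e$. By Lemma \ref{lem-sample}, we can fix $C$ and induced matchings $M_e$ in $D_e\cap C$ such that
\[M^*=\{(e,\sigma)\mid e\in M,\ \sigma\in M_e\}\]
has size at least $k^NP^{-O(1)}|M|$. This is a set of pairwise disjoint edges of $F\times C$. To make it induced, we use Behrend's sphere argument.

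On the $i$-th vertices of the edges in $M^*$, define
\[u_i^t=\begin{cases}Pa_i^t-(k-1)h_i^t&\text{if }i\neq p_t,\\ Pa_i^t+h_i^t&\text{if }i=p_t,\end{cases}
\qquad
f_i^t=\begin{cases}(u_i^t)^2&\text{if }i\neq p_t,\\ -(k-1)(u_i^t)^2&\text{if }i=p_t.\end{cases}\]
Consider an edge $(e,\sigma)$ of $F\times C$ on these vertices with $\sum_ih_i^t(e_i)=0$. By \eqref{eq-average}, the number $u^t_{p_t}$ is the average of the other $u_i^t$, and therefore
\begin{equation}\label{eq-sphere}
\sum_{i=1}^kf_i^t=\sum_{i\neq p_t}(u_i^t-u^t_{p_t})^2\geq0.
\end{equation}
Equality holds if and only if $P(a_i^t-a_j^t)=(k-1)(h_i^t-h_j^t)$ for all $i,j\neq p_t$. As $P>k$ is prime and \eqref{eq-average} holds, this is equivalent to saying that $e$ passes test $t$ and $a^t\in\xi^t(e)+\ZZ\one$.

For $s=1,2,3$, let $f_{i,s}$ be the sum of $f_i^t$ over the tests $t$ in round $s$. These $3k$ integer-valued functions are bounded by $P^{O(1)}$. So they are all constant on some $M^{**}\subseteq M^*$ of size at least $P^{-O(1)}|M^*|$. Edges of $M^*$ have equality in \eqref{eq-sphere}, so the constant values satisfy $\sum_if_{i,s}=0$ for each $s$.

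We claim that $M^{**}$ is an induced matching. Let $(e,\sigma)$ be an edge of $F\times C$ all of whose vertices are covered by $M^{**}$. The vertices of $e$ are covered by $M$, so they are not deleted in the construction of $F'$. If $e$ is present at the start of round $s$, then \eqref{eq-sphere} applies to all tests in this round. Since $\sum_if_{i,s}=0$, equality holds for each of them, and $e$ survives the round. By induction $e$ is an edge of $F'$, so $e\in M$, and the equality cases also give $\sigma\in D_e$. As $M$ is a matching, the vertices of $\sigma$ are covered by $M_e$, and hence $\sigma\in M_e$. Thus $(e,\sigma)$ lies in $M^*$ and meets an edge of $M^{**}$, so it lies in $M^{**}$. \qed

\section{Proof of Propositions \ref{prop-cong} and \ref{prop-hash}}\label{sec-hash}

\subsection{Proof of Proposition \ref{prop-cong}}

Let $Z\subseteq\FF_P^k$ be the space of vectors with sum zero, and let $Z_p$ be its quotient by the line spanned by $\one-k\epsilon_p$. An edge passes a test with index $p$ exactly when the vector $(h_i(e_i))_i$ vanishes in $Z_p$. As $k\geq3$ and $P>k$, the map $Z\to Z_1\oplus Z_2$ is injective. Moreover, $\one-k\epsilon_p$ has no zero entry. So for each $l$, every element of $Z_p$ is represented by an integer vector with sum zero, entries of size $O(P)$, and $l$-th entry zero.

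Consider one of the congruences $\sum_ig_i(\sigma_i)\equiv0$, where we may assume that $0\leq g_i\leq NP$. For each $i$, separability implies that the vector $(g_i(\sigma_1),\dots,g_i(\sigma_k))$ has the same sum for all edges $\sigma$ of $\Pi^N$. Subtracting this sum from an entry other than the $i$-th gives a vector $h(\sigma)$ with sum zero and $i$-th entry $g_i(\sigma_i)$, whose $j$-th entry depends only on $\sigma_j$ for each $j$. Make a list of the pairs $(h,1)$ and $(h,2)$, for all $i$ and all $r$ congruences. Let $Y$ be the direct sum of the spaces $Z_p$ over the $2kr$ pairs $(h,p)$ in the list, and let $\Phi(\sigma)\in Y$ have the classes of the vectors $h(\sigma)$ as components. By the injectivity above, each $g_i(\sigma_i)$ modulo $P$ is a linear function of $\Phi(\sigma)$. So there is a subspace $U\subseteq Y$ such that
\[\sigma\in E(C)\quad\text{if and only if}\quad\Phi(\sigma)\in U.\]
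We have $|U|\leq|Y|\leq P^{2k^2r}\leq Q$. Appending the pair $(0,1)$ to the list, and a summand $Z_1$ to both $Y$ and $U$, preserves this equivalence. After doing so at most $\log Q/\log P$ times, we have $Q/P^{k-2}<|U|\leq Q$.

Delete vertices of $K_Q$ to obtain a copy of $K_{|U|}$, with edges indexed by $(t_1,\dots,t_k)\in U^k$. For each pair $(h,p)$ in the list, represent the corresponding component of $t_l$ by an integer vector $\tilde t_l$ as in the first paragraph. The $i$-th entry of $h(\sigma)+\tilde t_1+\dots+\tilde t_k$ depends only on $\sigma_i$ and on the $t_l$ with $l\neq i$, so this vector defines a test with index $p$. An edge passes all these tests if and only if
\[\Phi(\sigma)+t_1+\dots+t_k=0.\]
This forces $\sigma\in E(C)$, so the projection to $\Pi^N$ is a morphism to $C$. Its fiber over any edge of $C$ consists of $|U|^{k-1}$ pairwise disjoint edges. \qed

\subsection{A hashing lemma}

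Fix $b\geq1$, set $E=E(T^b)$, and let $x=(x_1,\dots,x_k)\in E$ be random with a fixed distribution $\tau$ that is invariant under permuting $x_1,\dots,x_k$. Let $1\leq N=O(n)$, and let $\tau_N$ be a type of sequences in $E^N$ within $O(1/N)$ of $\tau$. For $\bx\in E^N$, we write $\bx_i$ for the sequence of $i$-th vertices, and we apply functions on $E$ to $\bx$ entry by entry.

For a function $u$ on $E$, we define a $k$-graph $G_u$. Its $i$-th vertex set consists of the pairs of sequences $(\bu,\bx_i)$ whose joint type is the distribution of $(u,x_i)$ under $\tau_N$. Its edges are the $\bx\in E^N$ for which all $k$ pairs $(u(\bx),\bx_i)$ are vertices, and these pairs are the vertices of $\bx$. If $u$ is constant, then $G_u$ is an induced subgraph of $T^{bN}$.

\begin{lemma}\label{lem-hash}
Fix a function $u$ on $E$ and, for each of its values, an integer matrix $\Lambda_u$ with $b$ columns. Let $y=(u,\Lambda_ux_1,\dots,\Lambda_ux_k)$, and assume the following.
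\begin{itemize}
\item[(i)] Permuting $x_1,\dots,x_k$ maps level sets of $u$ to level sets of $u$, and does not change $\Lambda_{u(x)}$.
\item[(ii)] Among the distributions on $E$ that give each $(u,x_i)$ the same distribution as $\tau$ does, $\tau$ maximizes $\sum_i\HH(y\mid u,x_i)$.
\end{itemize}
Let $\eta=\HH(y\mid u,x_1)$. Then $G_u\xrightarrow{1,d}e^{-\eta N}P^{-O(1)}\cdot G_y$ for some $d=O(1+N/\log P)$.
\end{lemma}

Here the implicit constants may depend on the fixed data. In our applications these depend only on $m$ and $k$.

\begin{proof}
By symmetry, $\HH(y\mid u,x_i)=\eta$ for all $i$. By (ii) and the facts in Section \ref{sec-prelim}, there is $\delta=O((\log n)/N)$ such that
\begin{align}
\sum_{i=1}^k\widehat\HH(y(\bx)\mid u(\bx),\bx_i)&\leq k\eta+\delta&&\text{for every edge $\bx$ of $G_u$},\label{eq-sum}\\
|\widehat\HH(\by\mid\bu,\bx_i)-\eta|&\leq\delta&&\text{for every vertex $(\by,\bx_i)$ of $G_y$},\label{eq-each}
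\end{align}
where in the second line $\bu$ is the first component of $\by$. A \emph{candidate} for a vertex $(\bu,\bx_i)$ of $G_u$ is a sequence $\by=y(\bx)$, for some edge $\bx$ through this vertex, with $\widehat\HH(\by\mid\bu,\bx_i)\leq\eta+k\delta$.

For a vertex $(\bu,\bx_i)$, let $z_i$ be the integer vector obtained by concatenating the vectors $\Lambda_ux_i$ over the $N$ positions. Padding the matrices with zero rows, we may assume that all these vectors have the same length $O(N)$. On an edge, $z=z_1+\dots+z_k$ depends only on $\bu$. Choose a vector $w$ and numbers $c_1,\dots,c_{k-1}$, with all entries independent and uniform in $\{0,\dots,P-1\}$. Then
\[h_i=w\cdot z_i+c_i\quad(i<k),\qquad h_k=w\cdot(z_k-z)-c_1-\dots-c_{k-1}\]
is a test with index $k$. We apply $d$ independent tests of this form. Whether $\bx$ passes them depends only on $\by=y(\bx)$, so we also say that $\by$ passes. This has probability $P^{-d(k-2)}$, and conditioning on it leaves the vectors $w$ independent and uniform.

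We keep a vertex $(\bu,\bx_i)$ if exactly one of its candidates $\by$ passes and $(\by,\bx_i)$ is a vertex of $G_y$. We then map it to $(\by,\bx_i)$. To see that this is a morphism, let $\bx$ be a passing edge all of whose vertices are kept. If $y(\bx)$ is a candidate for its $i$-th vertex, then it is the unique passing one, so by \eqref{eq-each} the $i$-th term in \eqref{eq-sum} is at least $\eta-\delta$. Otherwise this term exceeds $\eta+k\delta$. By \eqref{eq-sum}, the second case cannot occur for any $i$. So $\bx$ is mapped to the edge $\bx$ of $G_y$.

Now fix an edge $\bx$ of $G_y$, which is also an edge of $G_u$, and condition on $\by=y(\bx)$ passing. We will show that, with probability at least $1/2$, no other candidate for any of its vertices passes. Then $\bx$ survives and lies in its own fiber.

Let $\by'\neq\by$ be a candidate for the $i$-th vertex, with vectors $z_1',\dots,z_k'$, and let
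\[W=\Big\{\lambda\in\QQ^k\ \Big|\ \sum_j\lambda_j(z_j'-z_j)=0\Big\}.\]
This space contains the span $W_0$ of $\one$ and $\epsilon_i$, so its codimension $\rho$ satisfies $1\leq\rho\leq k-2$. The vectors $z_j'-z_j$ have bounded entries. Hence there are only $O(1)$ possibilities for $W$, and these vectors have rank $\rho$ modulo $P$ as well. If $\by'$ passes a test, then the numbers $w\cdot(z_j'-z_j)$ for $j<k$ are congruent modulo $P$. Since the $k$ numbers sum to zero and the $i$-th one is zero, they all vanish modulo $P$. So $\by'$ passes with conditional probability at most $P^{-d\rho}$.

We next count the candidates $\by'$ with a given $W$. Let $y_W$ be the function of $y$ that records $\sum_j\lambda_j\Lambda_ux_j$ for all $\lambda\in W$, and set $f(W)=\HH(y_W\mid u,x_i)$. On the subspaces containing $W_0$, the function $f$ is submodular and takes finitely many values, and $f(W_0)=0$ and $f(\QQ^k)=\eta$. By (i), it is invariant under the permutations that fix $i$, which act irreducibly on $\QQ^k/W_0$. So Lemma \ref{lem-submod} gives
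\[f(W)\geq\Big(1-\frac{\rho}{k-2}\Big)\eta.\]
Our candidates satisfy $\by'_W=\by_W$, and the joint type of $(\by,\bx_i)$ is given by $\tau_N$. Therefore
\[\widehat\HH(\by'\mid\bu,\bx_i,\by_W)=\widehat\HH(\by'\mid\bu,\bx_i)-\widehat\HH(\by_W\mid\bu,\bx_i)\leq\frac{\rho\eta}{k-2}+O\Big(\frac{\log n}{N}\Big),\]
and there are at most $n^{O(1)}e^{\rho\eta N/(k-2)}$ of them. Let $d$ be minimal with $P^d\geq n^{c'}e^{\eta N/(k-2)}$, for a large constant $c'$. A union bound over $i$, $W$ and $\by'$ gives the desired probability $1/2$. Finally, $d=O(1+N/\log P)$ and $P^{-d(k-2)}/2\geq e^{-\eta N}P^{-O(1)}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-hash}}

Set $B=\Pi\times K_2^c$, so that $B^N\cong\Pi^N\times K_Q$. Each vertex set of $B$ has size $v=k2^{c(k-1)}$, and permuting the vertex sets gives an isomorphic $k$-graph. We first find $B$ inside a power of $T$.

\begin{lemma}\label{lem-gadget}
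There are an integer $b$, an integer matrix $\Lambda$ with $b$ columns, and vectors $y_1^*,\dots,y_k^*$, such that the conditions $\Lambda x_i=y_i^*$ induce a copy of $B$ in $T^b$. Furthermore, some group of permutations of the $b$ coordinates preserves $\ker\Lambda$ and this copy, and acts transitively on the edges of the copy.
\end{lemma}
\begin{proof}
First let $m=2$, so that an edge of $T^b$ is a partition of the coordinates into $k$ sets. The asserted property is preserved by taking products. For $\Pi$, take $k$ coordinates, require each set to have size one, and use all permutations.

The $k$-graph $K_2$ is the product, over $l=1,\dots,k$, of the $k$-graph with two edges that share only their $l$-th vertex. For this factor, arrange the indices $j\neq l$ in a cycle, and write $j^-$ for the predecessor of $j$. Take a pair of coordinates $(j,0),(j,1)$ for each $j\neq l$. Let $\Lambda$ record the sum over each pair, and the sum over all coordinates $(j,0)$. We require the $l$-th set to be empty. For $j\neq l$, we require the $j$-th set to consist of one element of pair $j$ and one of pair $j^-$, exactly one of them with second entry $0$. So this set is $\{(j,t_j),(j^-,1-t_j)\}$ for some $t_j\in\{0,1\}$, and the sets form a partition if and only if all $t_j$ are equal. Swapping the two elements of every pair preserves $\ker\Lambda$ and exchanges the two edges.

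For general $m$, replace each coordinate by two, with entries $a$ and $a'$. Add the linear form $(m-1)a-a'$, with required value $0$ for $i<k$ and $(m-1)(m-2)$ for $i=k$. The solutions $(a,a')$ are $(0,0)$ and $(1,m-1)$ for $i<k$, and $(m-2,0)$ and $(m-1,m-1)$ for $i=k$. They form an edge of $T^2$ if and only if exactly one index takes its second solution. So the numbers $a'/(m-1)$ reproduce the case $m=2$. We apply the old forms to the entries $a'$, multiply their required values by $m-1$, and permute the new coordinates in pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-hash}]
For (a), let $\tau$ have maximum entropy among the distributions on $E(T)$ with all marginals $\nu$. It exists by Theorem \ref{thm-LS}, and it is unique and hence symmetric. Apply Lemma \ref{lem-hash} with $b=1$, constant $u$ and $\Lambda_u=1$. Then $G_y$ consists of at least $n^{-O(1)}e^{\HH(x)N}$ disjoint edges, and $\eta=\HH(x)-\log\Gamma$. This gives (a).

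For (b), take $b$, $\Lambda$ and $y^*=(y_1^*,\dots,y_k^*)$ from Lemma \ref{lem-gadget}, and let $y=(\Lambda x_1,\dots,\Lambda x_k)$. Consider the distributions on $E(T^b)$ under which each $x_i$ has distribution $\nu^{\otimes b}$. Those that maximize the concave function $\sum_i\HH(y,x_i)$ form a non-empty compact convex set. Let $\tau$ be its unique element of maximum entropy. By uniqueness, $\tau$ is invariant under permuting $x_1,\dots,x_k$ and under the group in Lemma \ref{lem-gadget}.

Call a value of $y$ \emph{special} if it is a permutation of $y^*$, and let $\beta$ be the probability that $y$ is special. We have $\beta>0$. Otherwise we could mix $\tau$, with a small weight $\varepsilon$, with the $b$-th power of the distribution in Theorem \ref{thm-LS}. This would increase $\sum_i\HH(y,x_i)$ by $\Omega(\varepsilon\log(1/\varepsilon))-O(\varepsilon)>0$. By invariance, given any special value of $y$, the edge $x$ is uniformly distributed in the corresponding copy of $B$.

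Let $y'$ record $y$ if $y$ is special, and all of $x$ otherwise. Then
\[\HH(x\mid y')=\beta\log|E(B)|\qquad\text{and}\qquad\HH(x_1\mid y')=\beta\log v.\]
We work with sequences of length $R=N/\beta+O(1)$, chosen so that the number $N_0$ of special entries in a sequence of type $\tau_R$ satisfies $N\leq N_0\leq N+O(1)$. Set $N'=bR$.

We apply Lemma \ref{lem-hash} twice, first to pass from a constant function to $y$, and then to pass from $y$ to $y'$. In the second application the matrix is zero for special values and the identity otherwise. Condition (i) holds both times, and (ii) holds the first time by the choice of $\tau$. The second time, the distributions of the $(y,x_i)$ are prescribed, so (ii) asks that $\tau$ maximize $\HH(x\mid y=s)$ for each non-special value $s$ of positive probability. This is true, since otherwise we could change $\tau$ on the event $y=s$ to increase its entropy without changing $\sum_i\HH(y,x_i)$. As $\HH(y\mid x_1)+\HH(y'\mid y,x_1)=\HH(y'\mid x_1)$, we obtain
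\[T^{N'}\xrightarrow{2,d}e^{-\HH(y'\mid x_1)R}P^{-O(1)}\cdot G_{y'},\qquad\text{where }d=O(1+N/\log P).\]

The $k$-graph $G_{y'}$ is a disjoint union of at least $n^{-O(1)}e^{\HH(y')R}$ pieces, one for each sequence $\by'$ of the prescribed type. Reading off the special positions identifies each piece with an induced subgraph of $B^{N_0}$. Counting sequences of type $\tau_R$ shows that each piece has at least $n^{-O(1)}e^{\HH(x\mid y')R}\geq n^{-O(1)}|E(B)|^{N_0}$ edges. Compose the resulting morphism $G_{y'}\to B^{N_0}$ with a uniformly random automorphism of $B^{N_0}$. By edge-transitivity, a given edge of $B^{N_0}$ lies in the image of a given piece with probability at least $n^{-O(1)}$. After projecting to $B^N$, we conclude that
\[G_{y'}\xrightarrow{0,0}n^{-O(1)}e^{\HH(y')R}\cdot B^N.\]
Finally, $\HH(y')-\HH(y'\mid x_1)=\HH(x_1)-\HH(x_1\mid y')=b\log\Gamma-\beta\log v$. So Lemma \ref{lem-rules}(a) gives $T^{N'}\xrightarrow{2,d}\Gamma^{N'}v^{-N}P^{-O(1)}\cdot B^N$. Since $v^N=k^NQ^{k-1}$, this is (b).
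\end{proof}

\section{Proof of Theorem \ref{thm-range}}\label{sec-range}

In this section $m$ and $k$ vary. Set $\mu=(m-1)/k$ and $g(\mu)=(1+\mu)\log(1+\mu)-\mu\log\mu$. Taking $\gamma=\mu/(1+\mu)$ and extending the geometric series to infinity shows that $\log\Gamma_{m,k}\leq g(\mu)$. We use Behrend's argument in the following form, which involves no loss depending on $k$.

\begin{lemma}\label{lem-convex}
Let $u_1,\dots,u_L$ be distinct points on a sphere in $\mathbb R^d$, and let $\phi:\mathbb R^n\to\mathbb R^d$ be linear. For $1\leq i\leq k-1$ and $1\leq j\leq L$, let $x_{i,j}\in\ZZ_{\geq0}^n$ satisfy $\phi(x_{i,j})=u_j$. Suppose that all $x_{i,j}$ have the same coordinate sum, and that no coordinate of $x_{1,j}+\dots+x_{k-1,j}$ exceeds $m-1$. Then $\ZZ_m^n$ contains a $k$-colored sum-free set of size $L$.
\end{lemma}
\begin{proof}
Set $x_{k,j}=(m-1)\one-x_{1,j}-\dots-x_{k-1,j}$. If $x_{1,j_1}+\dots+x_{k,j_k}=(m-1)\one$, then $u_{j_k}$ is the average of $u_{j_1},\dots,u_{j_{k-1}}$, and so $j_1=\dots=j_k$. Thus we have an induced matching in $T^n$, and Lemma \ref{lem-reduce} (which holds for all $m$, $k$ and $n$) applies.
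\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-range}]
If the theorem fails for some $0<\varepsilon<1$, then there is a sequence of counterexamples with $n\to\infty$ and $\mu n\to\infty$. Passing to a subsequence, we may assume that $\mu\to\mu_0\in[0,\infty]$. We obtain a contradiction in each of three cases.

\textbf{Case 1: $\mu_0=\infty$.} Let $q=\lfloor\mu\rfloor$, and let $u_1,\dots,u_L$ be a largest set of vectors in $\{0,\dots,q\}^n$ with a common coordinate sum and a common Euclidean norm. Lemma \ref{lem-convex} applies with $x_{i,j}=u_j$, and $\log L\geq n\log(q+1)-O(\log(nq))=(1-o(1))ng(\mu)$.

\textbf{Case 2: $\mu_0=0$.} Let $q=\lceil1/\mu\rceil$, $q'=\lceil q/\log q\rceil$ and $t=\lfloor n/(q+q')\rfloor$, so that $t=(1-o(1))\mu n\to\infty$. Take $t$ disjoint blocks of $q+q'$ coordinates, with positions numbered from $0$. Among the vectors $u\in\{0,\dots,q'-1\}^t$ with $u^{(1)}=0$, choose $L\geq(q')^{t-3}/t$ with the same norm. For such a vector $u$ and $1\leq i\leq k-1$, let $x_i$ have a one in position $u^{(s)}+(i\bmod q)$ of block $s$ for each $s$, and zeros elsewhere. Each coordinate is used by at most $\lceil(k-1)/q\rceil\leq m-1$ of these vectors. The position of the one in block $s$ minus its position in block $1$ equals $u^{(s)}$, and this is a linear function of $x_i$. So Lemma \ref{lem-convex} applies, and $\log L\geq(1-o(1))\mu n\log(1/\mu)=(1-o(1))ng(\mu)$.

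\textbf{Case 3: $0<\mu_0<\infty$.} If $k$ is bounded along a subsequence, then so is $m$, and Theorem \ref{thm-main} gives a contradiction. So let $k\to\infty$. Fix rational numbers $0<\mu_1<\mu_2<\mu_0$ with $g(\mu_1)>(1-\varepsilon/2)g(\mu_0)$. Let $N$ be a large integer, independent of $m$, $k$ and $n$, such that $\mu_1N$ is an integer. Below, asymptotic notation refers to $N\to\infty$. The set $X$ of vectors in $\ZZ_{\geq0}^N$ with coordinate sum $\mu_1N$ has size $e^{g(\mu_1)N-o(N)}$. Let $d=\lceil\sqrt N\rceil$, and let $R=e^{\Theta(\sqrt N)}$ be a prime with $R^d\leq|X|/N^4\leq(2R)^d$.

Let $\Lambda$ be a uniformly random $d\times N$ matrix with entries in $\{0,\dots,R-1\}$. For $u\in\{0,\dots,R-1\}^d$, let $X_u=\{x\in X\mid\Lambda x\equiv u\pmod R\}$. Any two distinct vectors in $X$ are linearly independent modulo $R$, so the events $x\in X_u$ are pairwise independent. Thus for each coordinate $j$, the sum $\sum_{x\in X_u}(x^{(j)}-\mu_2)$ has mean $-(\mu_2-\mu_1)|X|/R^d$ and variance $O(N^2|X|/R^d)$. Call $u$ \emph{good} if all $N$ of these sums are negative. By Chebyshev's inequality this has probability $1-O(1/N)$. So we can fix $\Lambda$ such that at least half of all $u$ are good, and then choose $L\geq R^d/(2dR^2)=e^{g(\mu_1)N-o(N)}$ good vectors with the same norm.

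For $x\in X_u$, write $\Lambda x=u+R\kappa(x)$ with $\kappa(x)\in\{0,\dots,\mu_1N\}^d$. We encode the entries of $\kappa(x)$ in binary, using the same $O(d\log N)$ digit positions for all $x$. Let $q=\lceil1/\mu_1\rceil$. For each digit position, add two groups of $q$ new coordinates, one for each value of the digit. The new dimension is $N_1=N+o(N)$. For $r=1,\dots,q$, the \emph{$r$-th extension} of $x$ has a one in the $r$-th coordinate of each group selected by the digits of $\kappa(x)$, and zeros in the other new coordinates. All extensions have the same coordinate sum, and $u=\Lambda x-R\kappa(x)$ is given by a single linear map of the extended vector.

If $u$ is good, then the extensions of the vectors in $X_u$ form a non-empty list whose average has all coordinates at most $\mu_2$. Take $k-1$ vectors by running through this list cyclically. Each coordinate of their sum is at most $\mu_2k$ plus a constant independent of $k$, which is at most $\mu k=m-1$ far enough along our sequence. So by Lemma \ref{lem-convex}, the group $\ZZ_m^{N_1}$ contains a $k$-colored sum-free set of size $L$. We fix $N$ so large that $\log L\geq(1-\varepsilon/2)g(\mu_0)N_1$. The product of $\lfloor n/N_1\rfloor$ copies of this set gives a $k$-colored sum-free set in $\ZZ_m^n$, whose size eventually exceeds $e^{(1-\varepsilon)ng(\mu)}$. This is the desired contradiction.
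\end{proof}

\begin{thebibliography}{99}

\bibitem{Beh} F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{BCC} J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow, E.~Naslund, W.~F. Sawin, and C.~Umans, \emph{On cap sets and the group-theoretic approach to matrix multiplication}, Discrete Analysis \textbf{2017:3}.

\bibitem{CFL} A.~K. Chandra, M.~L. Furst, and R.~J. Lipton, \emph{Multi-party protocols}, STOC 1983, 94--99.

\bibitem{CVZ} M.~Christandl, P.~Vrana, and J.~Zuiddam, \emph{Asymptotic tensor rank of graph tensors: beyond matrix multiplication}, Comput. Complexity \textbf{28} (2019), 57--111.

\bibitem{CW} D.~Coppersmith and S.~Winograd, \emph{Matrix multiplication via arithmetic progressions}, J. Symbolic Comput. \textbf{9} (1990), 251--280.

\bibitem{CLP} E.~Croot, V.~F. Lev, and P.~P. Pach, \emph{Progression-free sets in $\ZZ_4^n$ are exponentially small}, Ann. of Math. \textbf{185} (2017), 331--337.

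\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information theory: coding theorems for discrete memoryless systems}, 2nd ed., Cambridge University Press, 2011.

\bibitem{DWZ} R.~Duan, H.~Wu, and R.~Zhou, \emph{Faster matrix multiplication via asymmetric hashing}, FOCS 2023, arXiv:2210.10173.

\bibitem{EG} J.~S. Ellenberg and D.~Gijswijt, \emph{On large subsets of $\FF_q^n$ with no three-term arithmetic progression}, Ann. of Math. \textbf{185} (2017), 339--343.

\bibitem{EHPS} C.~Elsholtz, Z.~Hunter, L.~Proske, and L.~Sauermann, \emph{Improving Behrend's construction: Sets without arithmetic progressions in integers and over finite fields}, arXiv:2406.12290, 2024.

\bibitem{ER} C.~Elsholtz and A.~Roth, \emph{A tower of reducible sets and new lower bounds for three-term progression-free sets in $\FF_p^n$ and in the integers}, arXiv:2611.40206, 2026.

\bibitem{FK} H.~Fu and R.~Kleinberg, \emph{Improved lower bounds for testing triangle-freeness in Boolean functions via fast matrix multiplication}, APPROX/RANDOM 2014, 669--676.

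\bibitem{HX} I.~Haviv and N.~Xie, \emph{Sunflowers and testing triangle-freeness of functions}, ITCS 2015, 357--366.

\bibitem{Hof} A.~J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Research Nat. Bur. Standards \textbf{49} (1952), 263--265.

\bibitem{KSS} R.~Kleinberg, W.~F. Sawin, and D.~E. Speyer, \emph{The growth rate of tri-colored sum-free sets}, Discrete Analysis \textbf{2018:12}.

\bibitem{Lov} L.~Lov\'asz, \emph{On the ratio of optimal integral and fractional covers}, Discrete Math. \textbf{13} (1975), 383--390.

\bibitem{LS} L.~M. Lov\'asz and L.~Sauermann, \emph{A lower bound for the $k$-multicolored sum-free problem in $\ZZ_m^n$}, Proc. Lond. Math. Soc. \textbf{119} (2019), 55--103, arXiv:1804.08837.

\bibitem{Ols} J.~E. Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{Peb} L.~Pebody, \emph{Proof of a conjecture of Kleinberg-Sawin-Speyer}, Discrete Analysis \textbf{2018:13}.

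\bibitem{Tao} T.~Tao, \emph{A symmetric formulation of the Croot-Lev-Pach-Ellenberg-Gijswijt capset bound}, blog post, 2016.

\end{thebibliography}
\end{document}
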